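# Residual symmetry, phase jumps, locking, and low-frequency variability in a minimal Lorenz-like system

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lucarini and Fraedrich added viscous heating to a ten-mode truncation of the convection equations. They found numerically that the phases of the waves move on the time scale $1/Ec$, where $Ec$ is the Eckert number. We determine this motion rigorously at the classical Lorenz parameters. As $Ec\to0$ the phases converge in law to a Markov process with jumps, so no deterministic averaged equation describes them. The jumps occur during near collisions with the saddle of the Lorenz attractor. The limit is exactly solvable: the tangent of half the relative phase obeys a linear equation driven by a Cauchy process. On this time scale the phases therefore lock instead of mixing. As long as the drift in that equation is negligible, the structure function of the slow variables grows as the square root of the lag, which is the counterpart of the observed $f^{-3/2}$ spectrum. We also show that a rotational symmetry survives for every $Ec$, so the system is never hyperbolic.

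**Introduction**

The attractor of Lorenz (1963) is one of the few chaotic attractors of physical origin that are understood rigorously. Tucker (2002) proved that it exists and carries a unique SRB measure. It is singular hyperbolic (Morales et al., 2004), and its stable foliation is smooth (Araújo et al., 2015; Araújo and Melbourne, 2017). Much less is known about the larger convection models that contain it.

Lucarini and Fraedrich (2009), hereafter LF, introduced the smallest such model that feels viscous heating. At $Ec=0$ it has two neutral phases. From numerical integrations, LF concluded that for $Ec>0$ these phases mix over times of order $1/Ec$, that the system becomes ergodic and hyperbolic, and that the slow variables have an $f^{-3/2}$ spectrum. The journal version supports the time scale by a formal multiscale argument. Blender and Lucarini (2013) later described the Nambu structure of the model. To our knowledge, no theorem on its slow dynamics is available.

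General multiscale theory does not supply one. Averaging with feedback on hyperbolic fast dynamics (Dolgopyat, 2005) needs a bounded slow velocity, whereas here the response of one phase has a non-integrable pole. Stable laws are known for observables with poles over expanding maps (see Aimino et al., 2022). Lévy-driven limits are known for deterministic systems with intermittent fast dynamics (Gottwald and Melbourne, 2013; Chevyrev et al., 2020, 2024). Those limits have stable index in $(1,2)$, and the slow variables do not act on the fast ones. Engel et al. (2021) treat feedback by adding noise.

In this work we prove a limit theorem for the LF equations themselves, with feedback and without added noise. The stable index is 1, as in the winding law of Spitzer (1958). We use Dolgopyat's strategy of following unstable curves and identifying the limit through a martingale problem (see De Simoi and Liverani, 2015). We combine it with an integration by parts in the spirit of Lasota and Yorke (1973). No new numerical computation is used.

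**Convective system with viscous heating**

Starting from the variables in Eqs. (3a-3l) of LF, we set

$$x=X_1+iX_2,\quad y=Y_2-iY_1,\quad z=Z_1,\quad a=A_2-iA_1,\quad v=-\frac{B_1+iB_2}{8},\quad u=\frac{Z_2}{8},$$

and $\varepsilon=\sigma Ec/(16\sqrt2\,\pi)$. The ten equations become

$$\begin{aligned}\dot x&=\sigma(y-x),&\dot y&=(r-z)x-y+80\varepsilon a\bar x,&\dot z&=\mathrm{Re}(\bar xy)-bz,\\ \dot a&=4\sigma(v-a),&\dot v&=4[(r/16-u)a-v]+\varepsilon x^2,&\dot u&=4[\mathrm{Re}(\bar av)-bu].\end{aligned}\tag{1}$$

These are two coupled complex Lorenz systems (Fowler et al., 1982). We fix $\sigma=10$, $r=28$, $b=8/3$. With $L=\mathrm{Im}(\bar xy)$, Eq. (1) gives

$$\dot L=-11L+80\varepsilon\,\mathrm{Im}(a\bar x^2),\qquad \frac{d}{dt}\mathrm{Im}(\bar av)=-44\,\mathrm{Im}(\bar av)+\varepsilon\,\mathrm{Im}(\bar ax^2).\tag{2}$$

**Symmetries of the coupled system**

For every $\varepsilon$, the system (1) is invariant under complex conjugation and under

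$$(x,y,a,v)\mapsto(e^{i\vartheta}x,\ e^{i\vartheta}y,\ e^{2i\vartheta}a,\ e^{2i\vartheta}v).\tag{3}$$

This is horizontal translation, acting as in any 1:2 mode interaction (Armbruster et al., 1988). Heating thus breaks only one of the two phase symmetries.

Consequently, *every compactly supported ergodic measure that is not carried by a single orbit of the group (3) has at least two vanishing Lyapunov exponents.* Indeed, the vector field (1) and the generator of (3) are both transported by the linearized flow. The set where they are independent is invariant, so it has measure 0 or 1. If it has measure 1, their lengths and the area they span are recurrent, and both exponents in their plane vanish. If it has measure 0, either the flow is almost everywhere tangent to the group orbits, or $x=y=a=v=0$ and the measure sits at the origin. In both cases the measure is carried by one group orbit.

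The Lyapunov spectrum with a single zero reported by LF is therefore incompatible with the equations as printed. We cannot say where the discrepancy arises.

**Statistical properties of the system – symmetric case**

At $\varepsilon=0$ the second subsystem has a stable circle of equilibria, $a=v$, $|a|=\sqrt2$, $u=3/4$. The first subsystem contains rotated copies of the real Lorenz system. At the origin the latter has eigenvalues $-b$ and $\lambda_u,\lambda_{ss}=(-11\pm\sqrt{1201})/2$. We put $\alpha=b/\lambda_u=0.225\ldots$

We use the following known properties (Tucker, 2002; Morales et al., 2004; Araújo et al., 2009, 2015; Araújo and Melbourne, 2017).

- **(L1)** The plane $z=27$ contains a compact trapping neighbourhood $N=-N$ of the section of the attractor, transverse to the flow and avoiding the $z$-axis. The points of $N$ that fall into the origin without returning form a curve $\Gamma$. The return map $R$ sends $N\setminus\Gamma$ into a compact subset of the interior of $N$. The return time is denoted by $T$.
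- **(L2)** $N$ has an invariant $C^1$ foliation by exponentially contracted curves, and $\Gamma$ consists of leaves. Let $\ell$ be a unit covector annihilating the leaves, and define $j>0$ by $\ell\circ DR=\pm j\ell$. Then $j\asymp\mathrm{dist}(\cdot,\Gamma)^{\alpha-1}$, and products of $j$ along orbits grow exponentially, uniformly on $N$.
- **(L3)** Lebesgue-almost every point of $N$ is generic for an ergodic measure $\mu$, with $\bar T=\int T\,d\mu<\infty$. This measure has positive continuous conditional densities on local unstable curves. Each such curve has an iterate that crosses $\Gamma$ transversally.

On the section $z=27$ of the full system we write

$$(x,y)=e^{i\psi/2}\big(p+iL\,p^\perp/|p|^2\big),\qquad a=\rho e^{i\phi},\qquad \chi=\phi-\psi,$$

where $p\in N$ and $p^\perp$ is $p$ rotated by $\pi/2$. Thus $\psi=\arg(x^2+y^2)$. The two phases are $\Phi=(\psi,\phi)$, and $\chi$ is the relative phase. The remaining coordinates are

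$$\omega=(L,\ \rho-\sqrt2,\ ve^{-i\phi}-\sqrt2,\ u-3/4)\in\mathbb R^5 .$$

Along the flow they obey

$$\dot\omega=M\omega+O(|\omega|^2)+O(\varepsilon),\tag{4}$$

where $M$ is a stable matrix and the first two terms depend on $\omega$ alone. We use a norm in which $e^{tM}$ contracts. Writing $\omega=\varepsilon w$, we see that $w$ stays bounded. The state on the section is $S=(p,w,\Phi)$, and $P$ is its return map.

**Symmetry-break and phase jumps**

Our main result is the following.

*Start on the section with given phases and given $w$, and let $p$ have any probability density on $N$, all independent of $\varepsilon$. Record the phases at the last return before time $t/\varepsilon$. As $\varepsilon\to0$, this process converges in law, in the Skorokhod $J_1$ topology, to the Markov process on the torus with generator*

$$\mathcal LF=\sin\chi\,(c_1\partial_\psi F-c_2\partial_\phi F)-\kappa\,|\sin\chi|\,|\partial_\psi|F,\tag{5}$$

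*where*

$$-|\partial_\psi|F=\frac1{4\pi}\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}\frac{F(\psi+\vartheta,\phi)-F(\psi,\phi)}{\sin^2(\vartheta/2)}\,d\vartheta .$$

*The constants are given by Eq. (19) below. They satisfy $\kappa>0$ and $c_2=\frac{5\sqrt2}{11}\langle x^2\rangle$, where the average is over the Lorenz attractor.*

The mechanism is geometric. In the complex system the saddle has a two-dimensional unstable manifold. Heating displaces an incoming orbit sideways by $O(\varepsilon)$. An orbit that arrives within $O(\varepsilon)$ of $\Gamma$ then leaves the saddle in a direction turned by an angle of order one, and this happens about once in $1/\varepsilon$ returns. The proof occupies this section and the next two. Constants $C$ and $c$ are independent of $\varepsilon$ and of the number of returns.

*Rotating frame.* During one return, multiply $(x,y)$ by $\exp[-i\psi(0)/2-i(\phi(t)-\phi(0))/2]$ and $(a,v)$ by $e^{-i\phi(t)}$. With $E=\varepsilon e^{i\chi(0)}$ and $\Omega=\dot\phi=40\,\mathrm{Im}\,v/\rho$, we obtain

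$$\begin{aligned}\dot x&=10(y-x)-i\Omega x/2,&\dot y&=(28-z)x-y+80E\rho\bar x-i\Omega y/2,&\dot z&=\mathrm{Re}(\bar xy)-bz,\\ \dot\rho&=40(\mathrm{Re}\,v-\rho),&\dot v&=(7-4u)\rho-4v-i\Omega v+\bar Ex^2,&\dot u&=4\rho\,\mathrm{Re}\,v-4bu.\end{aligned}\tag{6}$$

The phases enter only through $E$. The family (6) is invariant under the group $O(2)$ generated by conjugation and by $(x,y,E)\mapsto(e^{i\vartheta}x,e^{i\vartheta}y,e^{2i\vartheta}E)$.

*Linearization.* The point $x=y=z=0$, $\rho=v=\sqrt2$, $u=3/4$ is an equilibrium for all $E$. At $E=0$ its eigenvalues are $\lambda_u$ and $\lambda_{ss}$ (each double), $-8/3$, $-44$, and $4\nu_{1},4\nu_2,4\nu_3$. Here the $\nu_i$ are the roots of $3\nu^3+41\nu^2+94\nu+120$. One root lies in $(-11.2,-11.1)$, and the others are non-real with real part below $-1.23$. That interval contains no multiple of $1/3$, so the cubic is irreducible over $\mathbb Q$.

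In an integer relation among the eigenvalues, the three $\nu_i$ must therefore have equal coefficients, and so must $\lambda_u$ and $\lambda_{ss}$. The relation then reads $11n_1+\frac83n_2+44n_3+\frac{164}3n_4=0$. A resonance has a single negative coefficient, equal to $-1$, which must be $n_2$ or $n_3$. The only solution is $-44=4\lambda_u+4\lambda_{ss}$.

A smooth local family with a hyperbolic equilibrium is conjugate to a polynomial family whose nonlinear terms are resonant at the base parameter. The conjugacy can be taken $C^3$ jointly in state and parameter (Il'yashenko and Yakovenko, 1991; Bonckaert, 1997). Let $\zeta,\zeta_s\in\mathbb C$ be the coordinates belonging to $\lambda_u,\lambda_{ss}$. The only nonlinear equation left is

$$\dot l=-44\,l+Q_E(\zeta,\zeta_s),$$

with $Q_E$ of degree four in each argument. Let $\tau$ be the time at which $|\zeta(t)|$ reaches a fixed small radius. Adding $\int_0^\tau e^{44t}Q_E(\zeta(t),\zeta_s(t))\,dt$ to $l$ removes the nonlinear term. The added function and its derivatives up to order three are $O(|\zeta|^{1/2})$ for small $E$, so it is $C^3$.

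We normalize the resulting linearization to have derivative the identity, and average it over $O(2)$. The conjugacy equation is linear in the conjugacy, so the average is an equivariant $C^3$ linearization. In these coordinates $\dot\zeta=\Lambda_E\zeta$, where $\Lambda_E=\lambda_u+O(\varepsilon)$ is real-linear. One coordinate $\tilde z$ decays at rate $b$. The others, denoted by $\varpi$, decay at rate at least $4.9$, and among them $\zeta_s$ decays at rate at least $22$.

*Passage near the saddle.* Orbits starting near $\Gamma$ lie in this chart at some fixed time. From now on $\zeta,\tilde z,\varpi$ denote their coordinates at that time, which are $C^3$ functions of $(p,\omega,E)$. At $\omega=E=0$, the function $\zeta$ is real and has a simple zero on $\Gamma$. Hence

$$\zeta=\xi+i\varepsilon g,\qquad g=g_0+O(\varepsilon),\tag{7}$$

where $g$ is bounded in $C^1$ and $g_0$ is linear in $(w,\cos\chi,\sin\chi)$. We use $\xi$ where $|\xi|<\delta_0$, for a small fixed $\delta_0$, and set $\xi=\delta_0$ elsewhere.

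The symbol $\tilde O(\cdot)$ denotes a bound up to a power of $\log(1/|\xi|)$. We shall need only points with $|\xi|\ge\varepsilon_*/2$, where $\varepsilon_*=\varepsilon/|\log\varepsilon|$. At such points $\varepsilon=\tilde O(|\xi|)$ and $|\zeta|=\tilde O(|\xi|)$.

The exit time is $\tau=\lambda_u^{-1}\log(1/|\zeta|)+O(1)$, so $e^{-b\tau}\asymp|\zeta|^\alpha$. The exit direction is $\pm e^{i\vartheta}$, where $\pm$ is the sign of $\xi$ and $\vartheta=\arctan(\varepsilon g/\xi)+O(\varepsilon\tau)$. The orbit then follows a rotated separatrix to the section in bounded time. Let a subscript 1 denote values at the return, and $\Delta$ the increments. Equivariance gives

$$\Big(p_1,\ \tfrac12(\Delta\psi-\Delta\phi)-\vartheta\Big)=\mathcal G_\pm\big(\tilde ze^{-b\tau},\ e^{-i\vartheta}\!\cdot\varpi(\tau),\ e^{-2i\vartheta}E\big),\tag{8}$$

where $\mathcal G_\pm$ is $C^3$ and the dot is the group action. In particular $p_1$ is close to the return of a separatrix, so it lies in $N$.

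The second component of $\mathcal G_\pm$ is odd under conjugation, and the odd parts of its arguments are $\tilde O(\varepsilon)$. Indeed, they are $O(\varepsilon)$ on entry, and the rotation by $\vartheta=O(\varepsilon/|\zeta|+\varepsilon\tau)$ acts only on $E$ and on $\zeta_s$, which has been damped by $|\zeta|^{1.8}$. Since also $\Omega=O(\varepsilon)$, we find

$$\Delta\psi=2\arctan(\varepsilon g/\xi)+\tilde O(\varepsilon),\qquad\Delta\phi=\tilde O(\varepsilon).\tag{9}$$

*Derivatives.* We measure tangent vectors $V=(dp,dw,d\Phi)$ in the norm

$$\|V\|=|dp|+\varepsilon^{2/3}|dw|+\varepsilon^{1/3}|d\Phi| .$$

Along a straight line of unit velocity, $d\omega=O(\varepsilon^{1/3})$, $dE=O(\varepsilon^{2/3})$ and $d^2E=O(\varepsilon^{1/3})$. The explicit linear flow then shows that the derivatives of order $i=1,2$ of the following quantities are $\tilde O(|\xi|^{-i})$: the state of (6) during the return, the return time, $p_1$, and $\Delta\Phi$.

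In Eq. (4) the variables other than $\omega$ appear only multiplied by $E$, and the linearization in $\omega$ contracts. Variation of constants bounds $dw_1$ as below, and gives $d^2\omega_1=\varepsilon^{1/3}\tilde O(|\xi|^{-2})$. Altogether,

$$\begin{gathered}|d\Phi_1|\le|d\Phi|+\tilde O(|\xi|^{-1})\|V\|,\qquad |dw_1|\le|dw|+C|d\Phi|+\tilde O(|\xi|^{-1})\|V\|,\\ \|D^2P\|=\tilde O(|\xi|^{-2}).\end{gathered}\tag{10}$$

Away from $\Gamma$ the same bounds follow from smooth dependence on $(p,\omega,E)$.

Near $\Gamma$ we also need the leading term of $DP$. For $\|V\|=1$ we have $d\xi=\nabla_p\xi\cdot dp+O(\varepsilon^{1/3})$ and $d(\varepsilon g)=O(\varepsilon^{1/3})$. Differentiating the equation for the exit time gives

$$\lambda_u\,d\tau=-\xi|\zeta|^{-2}\big(\nabla_p\xi\cdot dp+o(1)\big)+\tilde O(1).$$

In Eq. (8), the last two arguments and the variation of $D\mathcal G_\pm$ contribute $\tilde O(|\xi|^{-0.6})$ to $dp_1$. By Eq. (10), the $w$ and $\Phi$ components of $DP\,V$ have norm $\tilde O(|\xi|^{-2/3})$. Hence

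$$DP\,V=\alpha\tilde ze^{-b\tau}\xi|\zeta|^{-2}\big(\nabla_p\xi\cdot dp+o(1)\big)\,\mathbf t_\pm+\tilde O(|\xi|^{-2/3}),\tag{11}$$

where $\mathbf t_\pm$ is the derivative of $p_1$ at $0$ with respect to the first argument in (8).

The same formula holds for $DR$, and comparison with (L2) shows that $\tilde z\,\ell(\mathbf t_\pm)\neq0$ on $\Gamma$. The prefactor in (11) is therefore at least $|\xi|^{\alpha-1}/\tilde O(1)$. It dominates the remainder because $1-\alpha>2/3$.

**Symmetry-break and expansion**

We now show that the distribution of $\xi$ stays regular for all times, uniformly in $\varepsilon$.

*Growth of tangent vectors.* Split $V$ into $V^u=\ell(dp)$ and the remaining components $V^c$. Fix a small $\delta$. Up to signs,

$$DP=j_\varepsilon\left[\begin{pmatrix}1&0\\ \mathbf c&\mathsf B\end{pmatrix}+o(1)\right],\tag{12}$$

where $\mathbf c$ is bounded and $o(1)$ is arbitrarily small if first $\delta$ and then $\varepsilon$ is small. There are two cases.

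- For $|\xi|\ge\delta$ we take $j_\varepsilon=j(p)$ and $\mathsf B=j^{-1}\mathrm{diag}(DR|_{\rm leaf},e^{TM},I)$. In our norm the blocks coupling $p$, $w$ and $\Phi$ are $O(\varepsilon^{1/3})$.
- For $|\xi|<\delta$ we read $j_\varepsilon$ from Eq. (11) and take $\mathsf B=0$. Here we use that $\nabla_p\xi$ is proportional to $\ell$ on $\Gamma$.

By (L2) there is $n_0$ such that $\prod j\ge4$ and $\|\prod\mathsf B\|\le1/4$ over any $n_0$ steps of $R$. The same bounds, with $2$ and $1/2$, hold over any $n_0$ steps of $P$. To see this, note that $j_\varepsilon$ is bounded below, tends to infinity as $\xi\to0$, and satisfies $\|\mathsf B\|\le C/j_\varepsilon$. This settles every block containing a step with $|\xi|$ below a small fixed threshold. Every other block is close to an orbit of $R$ when $\varepsilon$ is small. Thus products of $j_\varepsilon$ grow, and products of $\mathsf B$ decay, at uniform exponential rates.

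It suffices to prove the main result for initial points $S_0(s)$ on a segment transverse to the leaves, with $w$ and $\Phi$ constant, and with a density $h(s)$ whose square root is smooth and compactly supported. General densities follow by $L^1$ approximation and Fubini's theorem.

Let $S_n=P^nS_0$ and $V_n=S_n'$, where a prime means $d/ds$. By Eq. (12), the slope $\mathsf x_n=V_n^c/V_n^u$ satisfies

$$\mathsf x_{n+1}=\mathbf c+\mathsf B\mathsf x_n+o(1)(1+|\mathsf x_n|)^2 ,$$

so by induction it stays bounded. Hence $\|V_n\|\asymp|V_n^u|$ and $|V^u_{n+1}|=j_\varepsilon(1+o(1))|V_n^u|$. The triangular matrices in (12) have bounded products, so also $\|DP^n\|\le C(1+o(1))^n\prod j_\varepsilon$.

We insert these bounds into the chain rule $V_n'=\sum_{i<n}DP^{n-i-1}D^2P(V_i,V_i)$, and iterate the first two inequalities of (10). Since $j_\varepsilon^{-2}\|D^2P\|=\tilde O(|\xi|^{-2\alpha})$, there is $\gamma>1$ such that

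$$\begin{gathered}\|V_i\|/\|V_n\|\le\gamma^{i-n}\,\tilde O(|\xi_i|^{1-\alpha})\quad(i<n),\\ \|V_n'\|\le CD_n\|V_n\|^2,\qquad |w_n'|+|\Phi_i'|\le CD_n\|V_n\|\quad(i\le n),\end{gathered}\tag{13}$$

where

$$D_n=1+\sum_{i<n}\gamma^{i-n}|\xi_i|^{-\beta},\qquad\beta=0.46 .$$

We have chosen $\beta$ so that $2\alpha<\beta<1/2$.

*Regularity of the distribution.* Let $k$ be a smooth even function with values in $[0,1]$, equal to 1 on $[-1/2,1/2]$ and supported in $[-1,1]$. We let the orbit survive step $i$ with probability $(1-k(\xi_i/\varepsilon_*))^2$. If it does not survive, we freeze its phases. The surviving density is

$$m_n=h\prod_{i<n}\big(1-k(\xi_i/\varepsilon_*)\big)^2,$$

and we write $\mathbb E_n[\,\cdot\,]=\int\cdot\;m_n\,ds$.

Let $G$ be a Lipschitz function of $S_n$ and of the phases at a fixed number of earlier steps. Suppose that $|G|+|\nabla G|\le\Psi(s)$, with the gradient taken in the unweighted variables. On $|\xi|<\delta_0$ the density of $\xi_n$ under $Gm_n\,ds$ is the finite sum

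$$f_G(\xi)=\sum_{s:\ \xi_n(s)=\xi}\frac{G\,m_n}{|\xi_n'|},$$

since $|\xi_n'|\asymp\|V_n\|$ there. We claim that

$$\|f_G\|_{C^{1/4}}\le C\,(\mathbb E_n\Psi^4)^{1/4}.\tag{14}$$

Put $W_n=|(\sqrt{m_n})'|/\|V_n\|+D_n\sqrt{m_n}$. For a test function $F$ supported in $|\xi|<\delta_0$, integration by parts and Eq. (13) give

$$\Big|\int \frac{dF}{d\xi}f_G\,d\xi\Big|=\Big|\int F(\xi_n)\Big(\frac{Gm_n}{\xi_n'}\Big)'ds\Big|\le C\int|F(\xi_n)|\,\Psi\sqrt{m_n}\,W_n\,ds.\tag{15}$$

Let $M_n=1+\sup f_1$ at step $n$. Taking $G=1$ bounds the variation of $f_1$, so $M_n\le C(1+\|W_n\|_{L^2})$.

The derivative of the $i$-th cutoff is $O(\|V_i\|/\varepsilon_*)$ and is supported in $|\xi_i|\le\varepsilon_*$. By Eq. (13) it contributes at most $C\gamma^{i-n}|\xi_i|^{-\beta}\sqrt{m_i}$ to $W_n$. Splitting the integral at $|\xi_i|=1/M_i$ gives $\mathbb E_i|\xi_i|^{-2\beta}\le CM_i^{2\beta}$, because $2\beta<1$. Therefore

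$$M_n\le C(1+\|W_n\|_{L^2})\le C+C\sum_{i<n}\gamma^{i-n}M_i^\beta .$$

As $\beta<1$, both $M_n$ and $\|W_n\|_{L^2}$ are uniformly bounded. By Hölder's inequality, the right side of (15) is now at most $C\|F\|_{L^4}(\mathbb E_n\Psi^4)^{1/4}$. So $df_G/d\xi$ is bounded in $L^{4/3}$, and Sobolev embedding proves (14).

In particular, an orbit is frozen within $O(1/\varepsilon)$ steps with probability $O(\varepsilon_*/\varepsilon)$, which tends to zero. It is enough to study the process with freezing.

The same argument applies in any small foliation box with a $C^1$ coordinate $\pi$ labelling the leaves. Take for $G$ a cutoff of the box and for $F$ a primitive of the indicator of an interval $I$. Integrate $(F\circ\pi(p_n))'\,Gm_n/\lambda(p_n)'$ by parts, where $\lambda$ is a linear coordinate close to $\pi$. This gives $\mathbb E_n[G\,1_I(\pi(p_n))]\le C|I|$. Thus $\pi(p_n)$ also has a uniformly bounded density.

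**Symmetry-break and the limit process**

*Law of large numbers.* Away from $\Gamma$, the map $P$ converges to

$$P_0(p,w,\Phi)=\big(Rp,\ e^{T(p)M}w+\mathbf b(p,\chi),\ \Phi\big),$$

where $\mathbf b$ is bounded and linear in $(\cos\chi,\sin\chi)$. The dynamics of $w$ contracts. For each $\chi$, therefore, $\mu$ has a unique invariant lift $\mu_\chi$, and $(p,w)$ is generic for it whenever $p$ is generic for $\mu$. For continuous $G$ put $\bar G(\Phi)=\int G\,d\mu_\chi$. We claim that, for all $t_1<t_2$,

$$\varepsilon\sum_{t_1\le\varepsilon n<t_2}\big[G(S_n)-\bar G(\Phi_n)\big]\to0\quad\text{in probability}.\tag{16}$$

Replace each term by its average over $n_1$ consecutive steps. For fixed $n_1$, Eq. (14) shows that these steps avoid a small neighbourhood of $\Gamma$ with high probability. We may then replace that average by the corresponding $P_0$-average, $\mathsf A_{n_1}(S_n)$.

Let $\nu$ be a weak limit point of $\varepsilon\sum_n\mathrm{law}(S_n)$. Its projection to the leaves of each box has bounded density. The $\mu$-generic points form a union of leaves of full Lebesgue measure, so they carry $\nu$. At those points $\mathsf A_{n_1}$ is continuous, and it tends to zero as $n_1\to\infty$. Along the chosen sequence, the upper limit of the mean modulus of (16) is at most $\int|\mathsf A_{n_1}|\,d\nu$, which tends to zero. This proves (16).

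The return time is $O(\log(1/|\xi|))$, so it is uniformly integrable by (14). Hence (16) also shows that $\lfloor t/\varepsilon\rfloor$ returns take time $(\bar Tt+o(1))/\varepsilon$, in probability.

*One return.* Away from $\Gamma$ we have $\Delta\Phi=\varepsilon(\Theta_\psi,\Theta_\phi)+O(\varepsilon^2)$, where $\Theta_\psi,\Theta_\phi$ are linear in $(w,\cos\chi,\sin\chi)$. Let $F$ be a smooth function on the torus, and $\Xi$ a smooth function of the phases at a fixed number of steps not later than $n$. Put

$$\mathcal N=\big(\mathbb E_n(|\Xi|+|\nabla\Xi|)^4\big)^{1/4},\qquad k_\delta(\xi)=\frac{k(\xi/\delta)}{\delta\int k}.$$

We claim that for fixed small $\delta$, as $\varepsilon\to0$,

$$\mathbb E_{n+1}\big[\Xi\,(F(\Phi_{n+1})-F(\Phi_n))\big]=\varepsilon\,\mathbb E_n[\Xi\,\mathcal A_\delta F(S_n)]+\varepsilon\mathcal N\big(O(\delta^{1/4})+o(1)\big),\tag{17}$$

where

$$\mathcal A_\delta F=(1-k(\xi/\delta))(\Theta_\psi\partial_\psi F+\Theta_\phi\partial_\phi F)-2\pi k_\delta(\xi)\,|g_0|\,|\partial_\psi|F .$$

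Split the left side of (17) with the cutoff $k(\xi_n/\delta)$. Taylor's formula gives the outer part. In the inner part, Eq. (14) bounds the effect of the $\tilde O(\varepsilon)$ terms of (9) by $C\varepsilon\mathcal N\delta^{1/2}$. It also shows that replacing $m_{n+1}$ by $m_n$ costs $O(\varepsilon_*\mathcal N)$. What remains is

$$\int k(\xi/\delta)\,f_{G_{\xi/\varepsilon}}(\xi)\,d\xi,\qquad G_{\hat\xi}=\Xi\big[F(\psi+2\arctan(g/\hat\xi),\phi)-F(\psi,\phi)\big].$$

The function $G_{\hat\xi}$ and its gradient are bounded by $C(|\Xi|+|\nabla\Xi|)/|\hat\xi|$. By (14), evaluating the density at $0$ instead of $\xi$ costs at most

$$C\mathcal N\int_{|\xi|\le\delta}|\xi|^{1/4}\frac{\varepsilon}{|\xi|}\,d\xi=O(\varepsilon\mathcal N\delta^{1/4}).$$

Now $f_G(0)$ is a positive linear functional of $G$, and $G_{\hat\xi}+G_{-\hat\xi}=O(|\Xi|\hat\xi^{-2})$. The substitution $\vartheta=2\arctan(g/\hat\xi)$ gives

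$$\int k(\varepsilon\hat\xi/\delta)\,G_{\hat\xi}\,d\hat\xi=-2\pi\,\Xi\,|g|\,|\partial_\psi|F+O(|\Xi|\varepsilon/\delta).$$

Finally, (14) allows us to replace $f_G(0)$ by $\mathbb E_n[k_\delta(\xi_n)G]$, with error $O(\mathcal N\delta^{1/4})$. This proves (17).

*Tightness.* With $\delta$ fixed, the left side of (17) is $O(\varepsilon\mathcal N)$. Regard $\Phi$ as the point $(e^{i\psi},e^{i\phi})\in\mathbb C^2$. A squared distance is then a finite sum of products of smooth functions of its two arguments. Summing (17) gives $\mathbb E|\Phi_{n_2}-\Phi_{n_1}|^2\le C\varepsilon(n_2-n_1)$. Summing it again, with the factor $|\Phi_{n_2}-\Phi_{n_1}|^2$ included in $\Xi$, gives

$$\mathbb E\big[|\Phi_{n_2}-\Phi_{n_1}|^2|\Phi_{n_3}-\Phi_{n_2}|^2\big]\le C\big(\varepsilon(n_3-n_1)\big)^{5/4}\qquad(n_1\le n_2\le n_3).$$

By Chentsov's criterion (Ethier and Kurtz, 1986, Theorem 3.8.8), the processes $\Phi_{\lfloor t/\varepsilon\rfloor}$ are tight. The first bound also excludes fixed times of discontinuity in the limit.

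*Identification.* The functions $\Theta_\psi,\Theta_\phi,g_0$ are odd under conjugation. They therefore depend linearly on $\sin\chi$ and on the odd components of $w$ alone. Under $\mu_\chi$, those components equal $\sin\chi$ times their values under $\mu_{\pi/2}$. So the $\mu_\chi$-average of $\mathcal A_\delta F$ is $\bar T\mathcal L_\delta F$, where $\mathcal L_\delta$ has the form (5) with coefficients depending on $\delta$.

By (16) and (17), every limit point $\Phi(t)$ satisfies

$$\Big|\mathbb E\Big[\Xi\Big(F(\Phi(t_2))-F(\Phi(t_1))-\bar T\!\int_{t_1}^{t_2}\!\mathcal L_\delta F(\Phi(t))\,dt\Big)\Big]\Big|\le C\delta^{1/4}(t_2-t_1),\tag{18}$$

for every smooth $\Xi$ depending on finitely many times not later than $t_1$.

Take $\Xi=1$, $t_1=0$ and $\chi(0)=\pi/2$, divide by $t_2$, and let $t_2\to0$. Comparing two values of $\delta$, with $F$ a sine or cosine of one phase, shows that each coefficient of $\mathcal L_\delta$ is a Cauchy family as $\delta\to0$. Thus the following limits exist, with $\xi$ evaluated at $\varepsilon=0$:

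$$\begin{aligned}(c_1,-c_2)&=\frac1{\bar T}\lim_{\delta\to0}\int(1-k(\xi/\delta))\,(\Theta_\psi,\Theta_\phi)\,d\mu_{\pi/2},\\ \kappa&=\frac{2\pi}{\bar T}\lim_{\delta\to0}\int k_\delta(\xi)\,|g_0|\,d\mu_{\pi/2}.\end{aligned}\tag{19}$$

Letting $\delta\to0$ in (18) shows that every limit point solves the martingale problem for $\bar T\mathcal L$.

*Uniqueness.* Put $q=\tan(\chi/2)$. If a jump takes $\chi$ to $\chi_1$ and $q$ to $(1+J)q$, then

$$\frac{|\sin\chi|\,|d\chi_1|}{4\sin^2((\chi_1-\chi)/2)}=\frac{|dJ|}{J^2}.$$

So (5) describes the jumps $q\mapsto(1+J)q$ at intensity $\kappa\,dJ/(\pi J^2)$, together with a smooth drift. For $|J|\le1/2$ these maps of the circle differ from the identity by $O(|J|)$ in $C^1$. The other jumps have finite total rate. The corresponding stochastic equation therefore has pathwise unique solutions, and the martingale problem is well posed (Kurtz, 2011).

Hence $\Phi_{\lfloor t/\varepsilon\rfloor}$ converges. Passing from the number of returns to physical time divides the generator by $\bar T$, which gives (5).

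*The constants.* To first order in $\varepsilon$ we have $\dot\phi=20\,\mathrm{Im}(\bar av)$. By Eq. (2), the mean of $\mathrm{Im}(\bar av)$ is $-\varepsilon\sqrt2\,\langle x^2\rangle\sin\chi/44$. This gives the stated value of $c_2$.

It remains to prove that $\kappa>0$. Take $\chi=\pi/2$, and let $w_L$ be the first-order coefficient of $L$. Eq. (2) gives

$$\frac{d}{dt}\big(e^{11t}w_L\big)=80\sqrt2\,e^{11t}x^2 .$$

In particular $w_L\ge0$ on the support of $\mu_{\pi/2}$. Along the orbit of a point of that support with $p\in\Gamma$, the quantity $e^{11t}w_L$ thus increases and becomes positive.

Suppose that $g_0=0$ at such a point. The odd part of the first variation then has no unstable component, so the variation of $\mathrm{Im}(x,y)$ stays bounded. The real orbit $(x,y)$ decays at rate $|\lambda_{ss}|>20$. It follows that $w_L=O(e^{-20t})$, a contradiction. By compactness, $|g_0|\ge c$ on the support near $\Gamma$.

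By (L3), there is an $n$ for which the $n$-th iterates of a positive measure family of unstable curves cross $\Gamma$ transversally. Invariance of $\mu$ and Fatou's lemma give $\liminf_{\delta\to0}\mu(|\xi|<\delta)/\delta>0$. Eq. (19) now yields $\kappa>0$, and the main result is proved.

**Symmetry-break and low-frequency variability**

The limit process can be solved exactly. Let $\mathcal C_t$ be a standard symmetric Cauchy process and put $\eta=-c_1-c_2$. The description of the jumps found above reads

$$dq=q(t^-)\,(\eta\,dt+\kappa\,d\mathcal C_t),\qquad d\phi=-c_2\sin\chi\,dt.\tag{20}$$

The locked states $\chi=0,\pi$ are invariant, so we assume $\sin\chi(0)\ne0$. Then $U_t=\log|q(t)|$ is a Lévy process, and $|\sin\chi|=1/\cosh U$.

For $|\theta|<1$, harmonic extension of $|q|^\theta$ to the half-plane gives

$$\mathrm{p.v.}\!\int\frac{|1+J|^\theta-1}{\pi J^2}\,dJ=\theta\tan\frac{\pi\theta}2 .$$

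Therefore

$$\mathbb E\,|q(t)/q(0)|^\theta=\exp\Big\{t\,\theta\Big(\eta+\kappa\tan\frac{\pi\theta}2\Big)\Big\}.\tag{21}$$

Thus $U_t-U_0-\eta t$ has mean zero, variance $\pi\kappa t$, and characteristic function $\exp[-\kappa t\,\theta\tanh(\pi\theta/2)]$. Its density is at most $C/\sqrt t$ for $t\ge1$, and it obeys the local central limit theorem.

*Locking.* The density bound gives, whatever the value of $\eta$,

$$\mathbb E\sin^2\chi(t)\le Ct^{-1/2}.\tag{22}$$

If $\eta\ne0$, then $U_t/t\to\eta$ almost surely. So $\sin\chi$ decays exponentially and both phases converge.

If $\eta=0$, Donsker's theorem shows that $|U|\ge\sqrt t$ throughout $[t/4,t]$ with probability bounded below as $t\to\infty$. On this event $\phi$ changes by $o(1)$ over that interval. The average of $e^{2i\phi}$ over $[0,t]$ then has modulus at least $1/2-o(1)$.

Equipartition between $A_1$ and $A_2$, for all initial phases, requires this average to tend to zero. It therefore fails in both cases.

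*The exponent 3/2.* Since $|a|\to\sqrt2$, the increments of the slow variables $(A_1,A_2)$ are described by the structure function

$$\mathcal S(t,s)=\mathbb E\,|e^{i\phi(t+s)}-e^{i\phi(t)}|^2 .$$

We show that

$$c\sqrt{s/t}\le\mathcal S(t,s)\le C\sqrt{s/t}\qquad\text{for }2\le s\le t,\quad t_0\le t\le\eta^{-2}.\tag{23}$$

Here $c$, $C$ and $t_0\geq 2$ depend on $\kappa$, $c_2$ and $\chi(0)$, but not on $\eta$. There is no upper limit on $t$ if $\eta=0$.

For the upper bound, condition on $U_t=U$ with $|U|\ge4\sqrt s$, and note that $|\eta|s\le\sqrt s$. By Doob's inequality, the process moves by $|U|/2$ within time $s$ with probability at most $Cs/U^2$. If it does not, $\phi$ changes by at most $Cse^{-|U|/2}\le Cs/U^2$. Integrating $\min(1,Cs/U^2)$ against a density bounded by $C/\sqrt t$ gives the result.

For the lower bound, consider the time that $U$ spends in $[-1,1]$ during $[t,t+s-1]$. Its mean is at least $cs/\sqrt t$, by the local limit theorem. Given a visit, its mean is at most $C\sqrt s$. A visit therefore occurs with probability at least $c\sqrt{s/t}$.

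Now mark all jumps with $1+J\in[-2,-1/2]$. Also mark an equally intense subset of the jumps with $1+J\in[1/2,2]$, matching the values of $|1+J|$. This is possible because the positive factors have the larger intensity. The signs of the marked factors are then fair coin tosses, independent of $U$ and of the other jumps.

Fix $s_0=\min(1/4,\pi/(4c_2))$. With probability bounded below, the following happens in the unit of time after the first visit: $|U|\le5$ throughout, and there are exactly two marked jumps, between $s_0$ and $2s_0$ apart, with no other change of sign between them. Reversing both coins preserves this event and its probability. It reverses $\sin\chi$ only between the two jumps, and so changes $\phi(t+s)$ by an amount of modulus in $[c,\pi]$. In at least one of the two configurations, $|e^{i\phi(t+s)}-e^{i\phi(t)}|\ge c'$ for a fixed $c'>0$. This proves (23).

A structure function proportional to $s^{1/2}$ is the time-domain form of an $f^{-3/2}$ spectrum. The factor $t^{-1/2}$ shows that the signal ages, as renewal signals with power-law waiting times do (Leibovich and Barkai, 2015). The relative phase behaves as in on-off intermittency (Platt et al., 1993; for Lévy forcing see van Kan and Pétrélis, 2023). Here, however, the noise is derived from the equations of motion. We have not evaluated $\eta$, so we do not know how wide the range in (23) is at the classical parameters.

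**Summary and Conclusions**

We have derived the slow dynamics of the ten-mode convection model with viscous heating in the limit of small Eckert number. The results are as follows.

1. On the time scale $1/Ec$ the phases converge to the jump process (5). This establishes the time scale observed by LF and identifies the motion on it. The jump intensity is strictly positive, so deterministic averaging fails.

2. The limit reduces to the linear equation (20), and the moments (21) are explicit. The relative phase locks, and equipartition between the two components of the slow wave fails.

3. Until the drift $\eta$ takes effect, the slow variables obey the square-root law (23). This gives a mechanism for the exponent $3/2$.

4. One phase symmetry survives for every $Ec$. Apart from motions along a single group orbit, at least two Lyapunov exponents vanish.

The first three results concern initial data within $O(Ec)$ of the unperturbed trapping region $\omega=0$, and take $Ec\to0$ before $t\to\infty$. They do not exclude mixing on longer time scales at fixed $Ec$.

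Three questions remain open:

1. the values of $c_1$ and $\kappa$, and hence the sign of $\eta$, which selects the locked state;

2. the physical measures of the system at fixed $Ec>0$;

3. the dependence of the metric entropy on $Ec$.
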